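\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{len}}

\begin{document}

\title[Discrete action and symplectic Banach-Mazur distance]{Discrete action, closed geodesics and symplectic Banach-Mazur distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stojisavljevi\'c and Zhang studied the symplectic Banach-Mazur distance between unit codisc bundles of normalized Riemannian metrics on a closed orientable surface. They showed that this space contains a quasi-isometric ray when the surface is a sphere, and a quasi-isometric copy of every $\R^N$ when the genus is positive. We give a short, self-contained proof of their theorem which uses neither Floer theory nor persistence modules. All the symplectic rigidity that is needed comes from a degree argument for a finite sum approximating the Hamiltonian action.
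\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symplectic Banach-Mazur distance, proposed by Ostrover and Polterovich, compares two domains by asking how much each must be rescaled to fit into the other; see \cite{PRSZ} for an introduction. Its large-scale geometry was first explored with barcodes of symplectic homology, in \cite{Ush} for domains in $\mathbb C^n$ and in \cite{SZ} for cotangent bundles. Later, \cite{CGH} used ECH capacities to construct quasi-flats of star-shaped domains in $\R^4$ and in $T^*S^2$. For recent developments see \cite{FZ,HZ,ZZ}. In this paper we return to the main theorem of \cite{SZ}, which concerns Riemannian metrics, and prove it by finite-dimensional methods.

\subsection{The two distances}

We follow the conventions of \cite{SZ}. Let $M$ be a closed connected manifold, $\lambda$ the Liouville form of $T^*M$ and $\omega=d\lambda$. Positive numbers act on $T^*M$ by multiplication in the fibers. A Riemannian metric $g$ has unit codisc bundle $U_g=\{\|p\|_{g^*}\leq 1\}$, and $U_{C^2g}=CU_g$.

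An embedding $\phi$ of one codisc bundle into another is \emph{Liouville} if $\phi^*\lambda-\lambda$ is exact. It is \emph{$\tilde\pi_1$-trivial} if it acts as the identity on free homotopy classes of loops in $M$, and \emph{strongly unknotted} if it is isotopic to the inclusion through Liouville embeddings. Its rescaling $\phi(C)\colon z\mapsto C\phi(z/C)$ is again Liouville.

\begin{dfn}\label{dfn-SBM}
The \emph{symplectic Banach-Mazur distance} $d_{SBM}(g,h)$ is the infimum of $\ln C$ over those $C\geq1$ which admit $\tilde\pi_1$-trivial Liouville embeddings
\[ \tfrac1C U_g\xrightarrow{\ \phi\ }U_h\xrightarrow{\ \psi\ }CU_g \]
with both $\psi\circ\phi$ and $\phi(C)\circ\psi(C^{-1})$ strongly unknotted.

The \emph{Riemannian Banach-Mazur distance} $d_{RBM}(g,h)$ is the infimum of $\ln C$ over those $C\geq 1$ for which $\frac1Cg\preceq f^*h\preceq Cg$ for some diffeomorphism $f$ isotopic to the identity. Here $\preceq$ is the pointwise order on quadratic forms.
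\end{dfn}

Replacing $(\phi,\psi)$ by $(\psi(C^{-1}),\phi(C))$ shows that $d_{SBM}$ is symmetric.

\subsection{Quasi-flats of Riemannian metrics}

Let $\bar{\mathcal G}_M$ be the set of metrics on $M$ with volume $1$ and diameter at most $100$. A map $\Phi$ between pseudo-metric spaces is a \emph{quasi-isometric embedding} if, for some $A\geq1$ and $B\geq0$, it always takes two points at distance $d$ to points whose distance lies in $[d/A-B,\,Ad+B]$. Our goal is the following result.

\begin{theorem}[{\cite[Theorem 1.11]{SZ}}]\label{main}
Let $M$ be a closed orientable surface, and equip $\bar{\mathcal G}_M$ with either $d_{SBM}$ or $d_{RBM}$. If $M=S^2$, then $[0,\infty)$ embeds quasi-isometrically into $\bar{\mathcal G}_M$. If $M$ has positive genus, then so does $(\R^N,|\cdot|_\infty)$ for every $N\in\N$.
\end{theorem}

The two cases are contained in the next two propositions.

\begin{prop}\label{sphere}
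There are a map $\Phi\colon[0,\infty)\to\bar{\mathcal G}_{S^2}$ and a constant $c$ such that, for all $t,s\geq0$,
\[ |t-s|-c\leq 2d_{SBM}(\Phi(t),\Phi(s))\leq d_{RBM}(\Phi(t),\Phi(s))\leq 2|t-s|+c. \]
\end{prop}

\begin{prop}\label{genus}
Let $M$ be a closed orientable surface of positive genus and $N\in\N$. There are a map $\Phi\colon\R^N\to\bar{\mathcal G}_M$ and a constant $c$ such that, for all $\vec v,\vec w\in\R^N$,
\begin{align*}
\tfrac12|\vec v-\vec w|_\infty-c&\leq 2d_{SBM}(\Phi(\vec v),\Phi(\vec w))\\
&\leq d_{RBM}(\Phi(\vec v),\Phi(\vec w))\leq 8(N+1)|\vec v-\vec w|_\infty+c.
\end{align*}
\end{prop}

\subsection{Stability of trapped geodesics}

Closed geodesics will be non-constant, possibly multiply covered, and parametrized by $\R/\Z$ with constant speed. The lower bounds above come from geodesics of the following kind.

\begin{dfn}
A closed geodesic $\gamma$ is \emph{$L$-trapped} if no homotopy through piecewise smooth loops of length less than $L$ joins $\gamma$ to a loop shorter than $\gamma$.
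\end{dfn}

\begin{theorem}\label{stability}
Let $g,h$ be metrics on a closed manifold with $d_{SBM}(g,h)<\ln C$. Let $\gamma$ be a closed geodesic of $g$ of length $\ell$ which is $L$-trapped for some $L>8C^2\ell$. Suppose that, for some $\varepsilon>0$, no closed geodesic of $g$ has length in $(\ell,\ell+\varepsilon)$. Then $h$ has a closed geodesic, freely homotopic to $\gamma$, whose length lies in $[\ell/(4C),\,6C\ell]$.
\end{theorem}

To prove this, we place a copy of $U_h$ between two rescalings of $U_g$ (Section \ref{sec-basic}) and transport the geodesic flow of $h$ to it. A trapped geodesic forces the resulting Hamiltonian to have a periodic orbit with controlled action (Section \ref{sec-action}), and this orbit is the desired geodesic (Section \ref{sec-stability}). In Section \ref{sec-necks} we apply the theorem to surfaces with thin necks. We never count geodesics. Instead, we choose the widths of the necks so that the \emph{set} of these widths already determines the point of $\R^N$.

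\begin{remark}
The idea of using thin necks in a common homotopy class is due to \cite{SZ}, and Theorem \ref{stability} is a crude substitute for the barcode stability proved there. The argument of \cite{SZ} passes through filtered symplectic homology and its functoriality, the isomorphism with loop space homology, Morse-Bott theory, index computations and the isometry theorem for barcodes. None of these appears below, and we quote no result of \cite{SZ}. Our only topological input is the degree of a self-map of a sphere. We do not recover the stability of entire barcodes. Also, the additive constants in our two propositions are not arbitrarily small, as they are in \cite{SZ}; this plays no role in Theorem \ref{main}.
\end{remark}

\begin{remark}
Our methods are classical. The shape of the Hamiltonian, and the use of linking to find its orbits, go back to the work of Hofer and Viterbo \cite{HV} on the Weinstein conjecture in $T^*M$, which was simplified in \cite{AS}. Both papers work in infinite dimensions. Discrete versions of the action go back to Chaperon \cite{Cha}; see also \cite{RS}, and \cite{Vit,Kra} for cotangent bundles. What we add is a linking argument localized at a trapped geodesic, with explicit bounds on the action, and the observation that it suffices for Theorem \ref{main}.
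\end{remark}

\section{Two lemmas on $d_{SBM}$}\label{sec-basic}

The first lemma was observed in \cite{SZ}. We include its short proof.

\begin{lemma}\label{compare}
$2d_{SBM}\leq d_{RBM}$.
\end{lemma}

\begin{proof}
Suppose that $C^{-2}g\preceq f^*h\preceq C^2g$ with $f$ isotopic to the identity. Then $\frac1CU_g\subset U_{f^*h}\subset CU_g$. The cotangent lift of $f$ preserves $\lambda$, commutes with rescaling and maps $U_{f^*h}$ onto $U_h$. If $\phi$ is this lift and $\psi$ its inverse, both compositions in Definition \ref{dfn-SBM} are inclusions. Hence $d_{SBM}(g,h)\leq\ln C$.
\end{proof}

The second lemma converts unknottedness into an inclusion, in the spirit of \cite{Ush}.

\begin{lemma}\label{nested}
If $d_{SBM}(g,h)<\ln C$, there is a $\tilde\pi_1$-trivial Liouville embedding $\Psi\colon U_h\to CU_g$ such that $\frac1{2C}U_g\subset\Psi(\frac12U_h)$.
\end{lemma}

\begin{proof}
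Take $\phi,\psi$ as in Definition \ref{dfn-SBM} for some constant $D<C$, and put $W=\frac1{2D}U_g$. The maps $\psi\circ\phi(\tau)|_W$, $\tau\in[\frac12,1]$, are Liouville embeddings. Since $\psi\circ\phi$ is strongly unknotted, there is therefore an isotopy of Liouville embeddings $j_\tau\colon W\to DU_g$ from the inclusion to $\psi\circ\phi(\frac12)$. Let $Y_\tau$ be its velocity field. The form $\frac{d}{d\tau}j_\tau^*\lambda$ is exact, so by Cartan's formula $i_{Y_\tau}\omega$ is exact on $j_\tau(W)$. Extend its primitives to a time-dependent Hamiltonian supported in the interior of $CU_g$. We obtain a Hamiltonian diffeomorphism $\Theta$ which preserves $CU_g$ and equals $\psi\circ\phi(\frac12)$ on $W$. The embedding $\Psi=\Theta^{-1}\circ\psi$ is Liouville and $\tilde\pi_1$-trivial, and
\[ \tfrac1{2C}U_g\subset W=\Psi\big(\phi(\tfrac12)(W)\big)\subset\Psi(\tfrac12U_h).\qedhere \]
\end{proof}

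\section{The discrete action functional}\label{sec-action}

Fix a metric $g$ on $M$ and a smooth function $H\colon T^*M\to\R$ such that $H-\frac12\|p\|_{g^*}^2$ is constant outside a compact set. A \emph{$1$-periodic orbit} is a loop $z\colon\R/\Z\to T^*M$ with $i_{\dot z}\omega=-dH$. Its \emph{action} is
\[ \mathcal A(z)=\int z^*\lambda-\int_0^1H(z(t))\,dt. \]
This section is devoted to the following existence result.

\begin{prop}\label{orbit}
Let $\gamma$ be an $L$-trapped closed geodesic of length $\ell$. Suppose that, for some $a,m>0$ with $m<aL/2$,
\begin{equation}\label{hyp}
H=0\ \text{ on } aU_g\qquad\text{and}\qquad H\geq\ell\|p\|_{g^*}-m\ \text{ on }T^*M.
\end{equation}
Then $H$ has a $1$-periodic orbit $z$ with $a\ell/2\leq\mathcal A(z)\leq m$ whose projection to $M$ is freely homotopic to $\gamma$.
\end{prop}

\subsection{Critical points and periodic orbits}

Embed $M$ smoothly, not necessarily isometrically, into some $\R^K$. Let $\Pi_q$ and $\Pi_q^\perp$ be the orthogonal projections onto $T_qM$ and its complement. Using the Euclidean product we identify $T^*_qM$ with $T_qM$, so that $T^*M\subset M\times\R^K$ and $\lambda=\langle p,dq\rangle$. Extend $H$ to $M\times\R^K$ by
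\[ H(q,p)=H(q,\Pi_qp)+\tfrac12|\Pi_q^\perp p|^2. \]
Then $\Pi_q^\perp\nabla_pH=\Pi_q^\perp p$. The extension is the sum of a positive definite quadratic form in $p$ and a function of $(q,\Pi_qp)$ which is constant outside a compact subset of $T^*M$. Hence, for some $\kappa>0$,
\begin{equation}\label{growth}
\begin{gathered}
\min\{H,\ \langle p,\nabla_pH\rangle-H\}\geq |p|^2/\kappa-\kappa,\\
|\nabla_pH|\leq\kappa(1+|p|),\qquad|\nabla_qH|\leq\kappa(1+|p|^2).
\end{gathered}
\end{equation}
For ${\bf q}=(q_i)\in M^n$ and ${\bf p}=(p_i)\in\R^{Kn}$, indexed by $i\in\Z/n\Z$, define the \emph{discrete action}
\[ A_n({\bf q},{\bf p})=\sum_i\Big(\langle p_i,q_{i+1}-q_i\rangle-\tfrac1nH(q_i,p_i)\Big). \]
By \eqref{growth}, the sets $\{A_n\geq\mathrm{const}\}$ are compact. The equations $\nabla_{\bf p}A_n=0$ and $\nabla_{\bf q}A_n=0$ read, respectively,
\begin{align}
n(q_{i+1}-q_i)&=\nabla_pH(q_i,p_i),\label{eq-q}\\
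n\,\Pi_{q_i}(p_i-p_{i-1})&=-\nabla_qH(q_i,p_i).\label{eq-p}
\end{align}
This is an Euler scheme for Hamilton's equations, and the next lemma shows that it converges.

\begin{lemma}\label{limit}
Fix $b\in\R$. All implied constants below are independent of $n$.
\begin{itemize}
\item[(1)] If $\nabla_{\bf p}A_n=0$ and $A_n\leq b$ at $({\bf q},{\bf p})$, then $|q_{i+1}-q_i|=O(n^{-1/2})$.
\item[(2)] Suppose that for each large $n$ we are given a critical point of $A_n$ with value at most $b$. Let $z^n\colon\R/\Z\to\R^{2K}$ be the polygon with vertices $z^n(i/n)=(q_i,p_i)$. Then, along a subsequence, $z^n$ converges uniformly to a $1$-periodic orbit $z$ of $H$ in $T^*M$, and the critical values converge to $\mathcal A(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \eqref{eq-q}, $A_n$ is the average of $\langle p,\nabla_pH\rangle-H$ over the points $(q_i,p_i)$. So \eqref{growth} gives $\sum|p_i|^2=O(n)$, and
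\begin{equation}\label{step}
|q_{i+1}-q_i|=O\big((1+|p_i|)/n\big)=O(n^{-1/2}).
\end{equation}

(2) Put $e_i=(1+|p_i|^2)/n$, so that $\sum e_i=O(1)$. The tangential part $\Pi_{q_i}(p_i-p_{i-1})$ is $O(e_i)$ by \eqref{eq-p}. For the normal part, note that $\Pi_q^\perp(q'-q)=O(|q'-q|^2)$ and $\Pi^\perp_{q'}-\Pi^\perp_q=O(|q'-q|)$ for $q,q'\in M$. Thus \eqref{eq-q} and \eqref{step} give
\begin{align*}
\Pi^\perp_{q_i}p_i&=n\,\Pi^\perp_{q_i}(q_{i+1}-q_i)=O(e_i),\\
\Pi^\perp_{q_i}p_{i-1}&=\Pi^\perp_{q_{i-1}}p_{i-1}+O(|q_i-q_{i-1}|\,|p_{i-1}|)=O(e_{i-1}).
\end{align*}
Altogether $|p_i-p_{i-1}|=O(e_i+e_{i-1})$, so the sequence $(p_i)$ has total variation $O(1)$. As $\min|p_i|=O(1)$, we get $\max|p_i|=O(1)$. Consequently $e_i=O(1/n)$, and the polygons $z^n$ are uniformly bounded and uniformly Lipschitz.

By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to a Lipschitz loop $z=(q,p)$ in $M\times\R^K$, and the derivatives converge weakly in $L^2$. In the limit, \eqref{eq-q} and \eqref{eq-p} become
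\[ \dot q=\nabla_pH(z),\qquad\Pi_q\dot p=-\nabla_qH(z)\qquad\text{almost everywhere}. \]
In particular $\Pi_q^\perp p=\Pi_q^\perp\dot q=0$, so $z$ lies in $T^*M$. For a vector $\zeta=(\zeta_q,\zeta_p)$ tangent to $T^*M$ at $z(t)$, we have
\[ dH(\zeta)=\langle\dot q,\zeta_p\rangle-\langle\dot p,\zeta_q\rangle=-\omega(\dot z,\zeta). \]
Hence $z$ solves Hamilton's equations, and so it is a smooth $1$-periodic orbit. The critical values converge to $\int_0^1(\langle p,\nabla_pH\rangle-H)(z(t))\,dt=\mathcal A(z)$.
\end{proof}

\subsection{The linking argument}

We will use the following standard form of homotopy invariance of the degree.

\begin{lemma}\label{degree}
Let $O$ be an open subset of $[0,T]\times\R^d$ containing $\{0\}\times\R^d$. Let $f\colon O\to\R^d$ be a continuous map with compact zero set, such that $f(0,\cdot)$ is a translation. Then $f(T,\cdot)$ has a zero.
\end{lemma}

\begin{proof}
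Choose a continuous $u\colon O\to[0,1]$ with compact support, equal to $1$ near the zeros of $f$. The map $f/u$, extended by $\infty$ off $\{u>0\}$, is a homotopy of self-maps of the sphere $\R^d\cup\{\infty\}$. At time $0$ the origin has a single preimage, near which the map is a translation. So the degree is $1$, and the map at time $T$ is onto.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orbit}]
Choose $\eta>0$ below the injectivity radius of $g$, and so small that
\begin{equation}\label{eta}
|\langle p,\exp_q\xi-q-\xi\rangle|\leq\tfrac12\|p\|_{g^*}\|\xi\|_g\qquad\text{for }p\in T_q^*M,\ \xi\in T_qM,\ \|\xi\|_g<\eta.
\end{equation}
Let $B\subset M^n$ be the open set where $d_g(q_i,q_{i+1})<\eta$ for all $i$. Each ${\bf q}\in B$ determines a broken geodesic loop, of length $\len{\bf q}=\sum\|\xi_i\|_g$, where $\xi_i=\exp_{q_i}^{-1}q_{i+1}$. For large $n$, the point ${\bf q}^0=(\gamma(i/n))$ lies in $B$ and determines $\gamma$ itself. Let $\Omega$ be the connected component of ${\bf q}^0$ in the open set $\{{\bf q}\in B\mid\len{\bf q}<L\}$. Since $\gamma$ is $L$-trapped,
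\begin{equation}\label{trap}
\len{\bf q}\geq\ell\qquad\text{for all }{\bf q}\in\Omega.
\end{equation}
We will show that the fiber over ${\bf q}^0$, on which the action is bounded above, cannot be pushed off a section over $\Omega$, on which the action is bounded below.

\medskip\noindent
\emph{Step 1: the fiber and the section.} By \eqref{growth}, the function $H^*(q,v)=\max_p(\langle p,v\rangle-H(q,p))$ is continuous on $M\times\R^K$. By \eqref{hyp}, $H^*(\gamma,\dot\gamma)\leq m$. Since $n(q^0_{i+1}-q^0_i)=\dot\gamma(i/n)+O(1/n)$, there are numbers $\varepsilon_n\to0$ with
\begin{equation}\label{upper}
A_n({\bf q}^0,{\bf p})\leq m+\varepsilon_n\qquad\text{for all }{\bf p}\in\R^{Kn}.
\end{equation}
We may assume that $\varepsilon_n\geq a/n$. Define a continuous map $\sigma\colon B\to\R^{Kn}$ by
\[ \sigma_i({\bf q})=\frac{a\,g(\xi_i,\cdot)}{\|\xi_i\|_g+n^{-2}}\in T^*_{q_i}M. \]
These covectors lie in $aU_g$, where $H$ vanishes, and $\langle\sigma_i,\xi_i\rangle\geq a(\|\xi_i\|_g-n^{-2})$. Together with \eqref{eta}, this yields
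\begin{equation}\label{lower}
A_n({\bf q},\sigma({\bf q}))\geq\tfrac a2\len{\bf q}-\varepsilon_n\qquad\text{for all }{\bf q}\in B.
\end{equation}
From now on $n$ is large; in particular $L':=2(m+2\varepsilon_n)/a<L$.

\medskip\noindent
\emph{Step 2: the flow.} Take a smooth function $\chi\geq0$ on $M^n$ which is positive exactly on $B$, and consider the vector field
\[ X=-\big(\chi\nabla_{\bf q}A_n,\ \nabla_{\bf p}A_n\big)\qquad\text{on }M^n\times\R^{Kn}. \]
It is complete, since $M^n$ is compact and $\nabla_{\bf p}A_n$ grows at most linearly in ${\bf p}$. Its flow $\varphi_\tau$ does not increase $A_n$. The fibers over points outside $B$ are invariant, hence so is $B\times\R^{Kn}$. Write $\varphi_\tau({\bf q}^0,{\bf p})=(Q_\tau({\bf p}),P_\tau({\bf p}))$.

\medskip\noindent
\emph{Step 3: the intersection survives.} Fix $T>0$ and set
\[ f(\tau,{\bf p})=P_\tau({\bf p})-\sigma(Q_\tau({\bf p}))\quad\text{on}\quad O=\{(\tau,{\bf p})\in[0,T]\times\R^{Kn}\mid Q_\tau({\bf p})\in\Omega\}. \]
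At a zero of $f$, \eqref{upper} and \eqref{lower} give
\[ \tfrac a2\len Q_\tau({\bf p})-\varepsilon_n\leq A_n(\varphi_\tau({\bf q}^0,{\bf p}))\leq A_n({\bf q}^0,{\bf p})\leq m+\varepsilon_n. \]
So the zeros lie in the compact set where $A_n({\bf q}^0,{\bf p})\geq-\varepsilon_n$, and they satisfy $\len Q_\tau({\bf p})\leq L'$. If $(\tau,{\bf p})$ is a limit of zeros, then $Q_\tau({\bf p})$ belongs to $B$ by Step 2, lies in the closure of $\Omega$, and has length at most $L'<L$. It therefore belongs to the component $\Omega$. Thus the zero set of $f$ is compact. Since $f(0,{\bf p})={\bf p}-\sigma({\bf q}^0)$, Lemma \ref{degree} provides a zero with $\tau=T$. By \eqref{trap} and \eqref{lower}, the set
\[ S_T=\{{\bf p}\mid A_n(\varphi_T({\bf q}^0,{\bf p}))\geq a\ell/2-\varepsilon_n\} \]
is non-empty.

\medskip\noindent
\emph{Step 4: a critical point.} The sets $S_T$ are compact and decrease with $T$, so they have a common point ${\bf p}$. Along the forward trajectory of $({\bf q}^0,{\bf p})$, the function $A_n$ stays in the interval $I_n=[a\ell/2-\varepsilon_n,\,m+\varepsilon_n]$. This trajectory is therefore bounded, and it accumulates at a point $({\bf q}',{\bf p}')$ where $A_n\in I_n$ and
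\[ -dA_n(X)=\chi|\nabla_{\bf q}A_n|^2+|\nabla_{\bf p}A_n|^2=0. \]
For large $n$, Lemma \ref{limit}(1) with $b=m+1$ shows that ${\bf q}'\in B$. So $\chi({\bf q}')>0$, and $({\bf q}',{\bf p}')$ is a critical point of $A_n$. Moreover, ${\bf q}'$ lies in the same component of $B$ as ${\bf q}^0$, so its broken geodesic is homotopic to $\gamma$.

Now let $n\to\infty$. Lemma \ref{limit}(2) gives a $1$-periodic orbit with action in $[a\ell/2,m]$. Its projection is a uniform limit of loops homotopic to $\gamma$, and hence is homotopic to $\gamma$.
\end{proof}

\section{Proof of Theorem \ref{stability}}\label{sec-stability}

Put $a=1/(2C)$ and $m=2C\ell$, so that $m<aL/2$. Fix $R>\max\{2C,2m/\varepsilon\}$ and choose
\begin{itemize}
\item a smooth function $F\colon[0,1]\to[0,m]$ with $F=0$ on $[0,\frac12]$, $F=m$ near $1$, and $0\leq F'\leq3m$;
\item a smooth convex function $G\colon[0,\infty)\to[0,\infty)$ with $G=0$ on $[0,C]$, $G'=\ell$ on $[2C,R]$, and $G'(r)=r$ for large $r$.
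\end{itemize}
The function $\ell r-G(r)$ is at most $2C\ell$ on $[0,2C]$ and is non-increasing afterwards. Hence
\begin{equation}\label{G}
\ell r-G(r)\leq m\qquad\text{for all }r\geq0.
\end{equation}
Let $\Psi$ be given by Lemma \ref{nested}, and define a smooth Hamiltonian on $T^*M$ by
\[ H(z)=\begin{cases}F(\|\Psi^{-1}(z)\|_{h^*}),&z\in\Psi(U_h),\\ m+G(\|z\|_{g^*}),&z\notin\Psi(U_h).\end{cases} \]
It vanishes on $\Psi(\frac12U_h)\supset aU_g$. Also $H\geq G(\|\cdot\|_{g^*})$ everywhere, so \eqref{G} gives the second half of \eqref{hyp}. By Proposition \ref{orbit}, $H$ has a $1$-periodic orbit $z$ in the class of $\gamma$ with
\begin{equation}\label{window}
\ell/(4C)\leq\mathcal A(z)\leq m.
\end{equation}
This orbit is not constant, because constant orbits have action $-H\leq0$. As $dH$ vanishes on $CU_g\setminus\Psi(U_h)$, the orbit lies either outside $CU_g$ or inside $\Psi(U_h)$.

Suppose that it lies outside $CU_g$. Then it stays on a level $\|p\|_{g^*}=r$ and projects to a closed geodesic of $g$ of length $T=G'(r)$, and
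\[ \mathcal A(z)=rT-G(r)-m. \]
If $T\leq\ell$, this is non-positive by \eqref{G}. Otherwise $T\geq\ell+\varepsilon$, and by convexity of $G$,
\[ \mathcal A(z)\geq RT-G(R)-m\geq R(T-\ell)-m>m. \]
Both cases contradict \eqref{window}.

Therefore $z$ lies in $\Psi(U_h)$. The loop $\Psi^{-1}\circ z$ stays on a level $\|p\|_{h^*}=r\leq1$ and projects to a closed geodesic of $h$ of length $T=F'(r)\leq3m=6C\ell$. This geodesic is homotopic to $\gamma$ because $\Psi$ is $\tilde\pi_1$-trivial. Since $\Psi$ is Liouville, it preserves integrals of $\lambda$ over loops, and so
\[ T\geq rT-F(r)=\mathcal A(z)\geq\ell/(4C). \]
This proves Theorem \ref{stability}.\qed

\section{Surfaces with thin necks}\label{sec-necks}

\subsection{The metrics}

Let $M$ be a closed orientable surface and $k\in\N$. Choose disjoint annuli $Z_1,\dots,Z_k\subset M$, each with coordinates $(x,\theta)\in[-2,2]\times\R/\Z$, and let $\gamma_i\subset Z_i$ be the circle $x=0$. In positive genus we take the $\gamma_i$ to be parallel copies of a non-separating curve. Fix a metric $g_0$ which equals $dx^2+d\theta^2$ on each $Z_i$ and satisfies
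\begin{equation}\label{area}
\Area_{g_0}\Big(M\setminus\bigcup Z_i\Big)\geq\diam(g_0)^2.
\end{equation}
To achieve \eqref{area}, take a coordinate square, disjoint from the annuli, with coordinates $(y_1,y_2)$. Add to the metric a large multiple of $u\,dy_2^2$, where $u\geq0$ is a bump function supported inside the square. The area tends to infinity with the multiple. The diameter stays bounded, since neither the metric outside the square nor the lengths of the segments $y_2=\mathrm{const}$ change.

Fix a smooth $\beta\colon\R\to[0,1]$ with $\beta(0)=1$, $\beta(x)=0$ for $|x|\geq1$, and $x\beta'(x)<0$ for $0<|x|<1$. For $\vec t\in[0,\infty)^k$, let $g_{\vec t}$ be equal to $g_0$ outside the annuli, and put
\[ g_{\vec t}=dx^2+f_i(x)^2d\theta^2\quad\text{on }Z_i,\qquad\text{where }f_i=e^{-t_i\beta}. \]
Let $\delta\in(0,1)$ be smaller than the injectivity radius of $g_0$.

\begin{lemma}\label{necks}
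The following holds for every metric $g_{\vec t}$.
\begin{itemize}
\item[(1)] Each $\gamma_i$ is a closed geodesic of length $e^{-t_i}$, and it is $1$-trapped if $t_i>0$.
\item[(2)] Every closed geodesic shorter than $\delta$ covers one of the circles $\gamma_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The circle $\gamma_i$ is a geodesic since $f_i'(0)=0$. A loop that winds once around $Z_i$ is at least as long as the minimum of $f_i$ along it. If such a loop were shorter than $1$ and touched $\partial Z_i$, it would stay in the region $|x|\geq1$, where $f_i=1$, which is impossible. So a homotopy of $\gamma_i$ through loops shorter than $1$ never reaches $\partial Z_i$, and all its loops have length at least $\min f_i=e^{-t_i}$.

(2) A closed geodesic that avoids all the regions $\{|x|<1\}$ is a geodesic of $g_0$, and so is longer than $\delta$. Hence ours meets such a region and, being shorter than $1$, stays in the corresponding $Z_i$. The geodesic equation $\ddot x=f_if_i'\dot\theta^2$ gives
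\[ \tfrac12(x^2)^{\cdot\cdot}=\dot x^2+xf_i'(x)f_i(x)\dot\theta^2. \]
Both terms on the right are non-negative, so by periodicity both vanish. Thus $x$ is constant and $xf_i'(x)=0$. It follows that $x=0$ or $f_i(x)=1$, and in the latter case the length would be at least $1$.
\end{proof}

We normalize by setting $\bar g_{\vec t}=g_{\vec t}/\Area(g_{\vec t})$. By \eqref{area} and $g_{\vec t}\preceq g_0$,
\[ \diam(g_{\vec t})^2\leq\diam(g_0)^2\leq\Area(g_{\vec t})\leq\Area(g_0). \]
So $\bar g_{\vec t}$ has area $1$ and diameter at most $1$, and belongs to $\bar{\mathcal G}_M$. Moreover, the areas of any two metrics $g_{\vec t}$, $g_{\vec s}$ differ by a factor of at most $\Lambda^2:=\Area(g_0)/\diam(g_0)^2$. Comparing the metrics pointwise, we obtain
\begin{equation}\label{up}
d_{RBM}(\bar g_{\vec t},\bar g_{\vec s})\leq2|\vec t-\vec s|_\infty+c,\qquad\text{where }c=\ln(8\Lambda^2/\delta).
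\end{equation}

\begin{lemma}\label{match}
Suppose that $d_{SBM}(\bar g_{\vec t},\bar g_{\vec s})<\ln C$, and put $E=2\ln C+c$. If $t_i>E$, there are an index $j$ and an integer $\nu\geq1$ such that
\[ |t_i-s_j+\ln\nu|\leq E. \]
If $M$ has positive genus, then $\nu=1$.
\end{lemma}

\begin{proof}
The assumption says that $8\Lambda^2C^2e^{-t_i}<\delta$. By Lemma \ref{necks}, $\gamma_i$ is $1$-trapped for $g_{\vec t}$, and only finitely many numbers below $\delta$ are lengths of closed geodesics of $g_{\vec t}$. The hypotheses on $\gamma$ in Theorem \ref{stability} are invariant under scaling of the metric, so they hold for $\gamma_i$ and $\bar g_{\vec t}$. Undoing the normalization, we find a closed geodesic of $g_{\vec s}$, homotopic to $\gamma_i$, with length between $e^{-t_i}/(4\Lambda C)$ and $6\Lambda Ce^{-t_i}<\delta$. By Lemma \ref{necks}(2), it is a $\nu$-fold cover of some $\gamma_j$, so its length is $\nu e^{-s_j}$. Hence $|t_i-s_j+\ln\nu|\leq\ln(6\Lambda C)\leq E$. In positive genus, $[\gamma_i]=\pm[\gamma_j]$ has infinite order in $H_1(M;\Z)$, which forces $\nu=1$.
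\end{proof}

\subsection{Proof of Proposition \ref{sphere}}

Take $k=1$ and $\Phi(t)=\bar g_t$. The second and third inequalities are Lemma \ref{compare} and \eqref{up}. For the first, assume by symmetry that $t\geq s$, and let $\ln C>d_{SBM}(\bar g_t,\bar g_s)$. Either $t\leq E$, or $t-s\leq E-\ln\nu$ by Lemma \ref{match}. In both cases $t-s\leq E=2\ln C+c$, and it remains to take the infimum over $C$.\qed

\subsection{Proof of Proposition \ref{genus}}

Take $k=N+1$. For $\vec v=(v_1,\dots,v_N)$, put $v_0=v_k=0$ and
\[ t_i(\vec v)=v_i+4i\,|\vec v|_\infty,\qquad i=0,\dots,k. \]
(A change of parameters with a similar purpose is used in \cite{CGH}.) Then
\[ 0=t_0(\vec v)\leq t_i(\vec v)\leq t_k(\vec v)=4k|\vec v|_\infty. \]
Define $\Phi(\vec v)=\bar g_{(t_1(\vec v),\dots,t_k(\vec v))}$. Since $|t_i(\vec v)-t_i(\vec w)|\leq4k|\vec v-\vec w|_\infty$, the second and third inequalities follow from Lemma \ref{compare} and \eqref{up}.

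For the first, assume by symmetry that $\rho=|\vec v|_\infty$ is at least $\rho'=|\vec w|_\infty$. Let $\ln C>d_{SBM}(\Phi(\vec v),\Phi(\vec w))$ and $E=2\ln C+c$. For each $i$ there is a $j\in\{0,\dots,k\}$ with
\begin{equation}\label{close}
|t_i(\vec v)-t_j(\vec w)|\leq E.
\end{equation}
Indeed, we take $j=0$ if $t_i(\vec v)\leq E$, and use Lemma \ref{match} otherwise. For $i=k$, \eqref{close} gives $4k(\rho-\rho')\leq E$. Hence, for $1\leq i\leq N$, it gives
\[ |v_i-w_j+4(i-j)\rho|\leq E+4j(\rho-\rho')\leq2E. \]
If $j=i$, this says that $|v_i-w_i|\leq2E$. If $j\neq i$, the left-hand side is at least $2\rho$, so again $|v_i-w_i|\leq2\rho\leq2E$. Thus $\frac12|\vec v-\vec w|_\infty\leq2\ln C+c$. Taking the infimum over $C$ completes the proof of Proposition \ref{genus}, and with it the proof of Theorem \ref{main}.\qed

\end{document}
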